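\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{{\rm e}}
\newcommand{\dif}{{\rm d}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Global weak solutions to surface wave amplitude equations with arbitrary kernels}
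\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weakly nonlinear surface waves, such as Rayleigh waves in elasticity, are governed by nonlocal
Burgers equations whose kernel depends on the medium. Hunter [J. Hyperbolic Differ. Equ. 2006]
solved these equations for short times. He raised the question of global weak solutions, for which
he considered a theory independent of the kernel to be unlikely. We give such a theory for periodic
waves. It covers the Hamiltonian kernels of degree greater than $3/2$ with a smooth profile, and
thus Rayleigh waves in hyperelastic solids of any anisotropy. Every datum of finite momentum
launches a global weak solution. If the kernel is nondegenerate, there are infinitely many strongly
continuous ones whose momentum equals its initial value, apart from an arbitrarily small excess
during an arbitrarily short time. Under a sign condition, which we check for the
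Hamilton--Il'insky--Zabolotskaya equation and for a Saint Venant--Kirchhoff solid, no excess is
needed. The proof starts from the symmetry that the kernel inherits from a variational principle,
as shown by Benzoni-Gavage and Coulombel [arXiv:1510.01119]. We deduce from it that the transfer of
momentum to high frequencies is controlled by a one-sided bound on the strain. This yields
subsolutions for all data, to which convex integration applies.
\end{abstract}

\noindent {\small {\bf AMS subject classification:} 35D30, 35L65, 35Q74, 74J15, 74J30.}

\noindent {\small {\bf Keywords:} surface wave, amplitude equation, nonlocal Burgers equation,
weak solution, Hamiltonian structure, Harnack inequality, convex integration, Rayleigh wave.}

\tableofcontents

\section{Introduction}

What happens to a sound wave after it breaks is textbook material. For a wave that travels along the
boundary of an elastic solid, it is not even clear that the equation for its profile still has a
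solution. This is the question we are concerned with.

The equation goes back to Lardner \cite{Lardner} and to Parker and Talbot \cite{ParkerTalbot} in
elasticity, and to Hunter \cite{Hunter89} for general hyperbolic boundary value problems. It is a
Burgers equation in which the square of the unknown is replaced by a bilinear Fourier multiplier.
Its simplest instance is due to Hamilton, Il'insky and Zabolotskaya \cite{HIZ}, and was met again in
magnetohydrodynamics \cite{AliHunter,Secchi,PierreCoulombel}. Smooth solutions exist for short times
\cite{Hunter06,Benzoni09}, and they do describe exact elastic waves
\cite{CoulombelWilliams,WheelerWilliams}. The reason why no derivative is lost is a \emph{symmetry}
of the kernel, which expresses a Hamiltonian structure \cite{AliHunterParker}. Benzoni-Gavage and
Coulombel \cite{BC} gave a transparent explanation of this symmetry. In a variational problem, the
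kernel is the cubic part of the energy, evaluated on three linear surface waves and integrated over
the depth.

Numerical solutions develop singularities, so that \emph{weak solutions} are called for. Their global
existence is stated as an open question in \cite[\S~3.3]{Hunter06}, and the introduction of that
paper judges a general theory unlikely, because the answer should depend on the kernel. The global
results available for related models, such as the Hunter--Saxton and Burgers--Hilbert equations
\cite{HunterZheng,BressanNguyen}, do rest on characteristics or on entropies. For a general kernel,
the only known positive invariant is the \emph{momentum}, an $L^2$ norm, and the nonlinearity is in
general not weakly continuous on $L^2$. We know of no published global existence result for Rayleigh
wave kernels.

We show in \S~\ref{s:abstract} that the structure exhibited in \cite{BC} is enough. For all kernels
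of this type and all periodic data of finite momentum there is a global weak solution. Unless the
kernel is degenerate, its momentum can be any continuous function that never falls below its initial
value and is not constant near $t=0$ (Theorem~\ref{thm:main}). The last step of the proof is a simple
form of \emph{convex integration}, after Nash \cite{Nash} and De~Lellis and Sz\'ekelyhidi \cite{DLS}.
For the Euler equations, this method was used by Wiedemann \cite{Wiedemann} to reach all data at the
price of an initial jump in the energy, and in \cite{SW} to reach a dense set of data without such a
jump. The difficulty here is to find a \emph{subsolution} to start from. We cannot mollify a weak
limit of approximate solutions, because the flux need not be convex. Instead we regard the defect
measure as a \emph{control}, and put it where the wave is most compressed. Thanks to the symmetry of
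the kernel, an arbitrarily small control then regularizes arbitrarily large data.

In \S~\ref{s:cons} we obtain exactly conservative solutions, for all data, when the flux is
nonnegative (Theorem~\ref{thm:cons}), and we check this condition on physical examples. Two questions
are not answered in this paper. We do not know whether the small initial excess of momentum can be
avoided for all kernels and all data. Nor do we claim that our solutions are vanishing viscosity
limits.

\section{Weak solutions to abstract amplitude equations}\label{s:abstract}

\subsection{General framework}

As in \cite{Hunter06}, we work on $\T=\R/2\pi\Z$. We denote by $\av{f}$ the mean value of $f$, by
$\widehat f(k)$ its Fourier coefficients, and we set $\|f\|_n:=\av{|f|^n}^{1/n}$ and
$\|f\|:=\|f\|_2$. The space of real valued $L^2$ functions of mean zero is $L^2_0$, and $\cA$ is the
Wiener algebra, with norm $\|f\|_\cA:=\sum|\widehat f(k)|$. The amplitude equation is
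\begin{equation}\label{eq:amp}
u_t+(\cP[u,u])_x=0\,,\qquad
\widehat{\cP[u,v]}(k):=\sum_{m\in\Z}p(-k,k-m,m)\,\hu(k-m)\,\widehat v(m)\,.
\end{equation}
The kernel $p$ is defined on triples of sum zero, and vanishes when one of its arguments does. We
make two assumptions.
\begin{itemize}
\item[(H1)] The kernel is invariant under permutations of its arguments, and
$p(-k,-\ell,-m)=\overline{p(k,\ell,m)}$.
\item[(H2)] There are $\mu>0$ and a \emph{profile} $\Lambda\in C^\infty([0,1];\C)$ such that
$$p(-k-\ell,k,\ell)=\Big(\frac{k\ell}{k+\ell}\Big)^{\mu}\,\Lambda\Big(\frac{k}{k+\ell}\Big)\,,
\qquad k,\ell>0\,.$$
\end{itemize}
They imply $\Lambda(\theta)=\Lambda(1-\theta)$ and $|p(k,\ell,m)|\lesssim\min(|k|,|\ell|,|m|)^\mu$.
The degree of the equation in the sense of \cite{Hunter06} is $\mu+3/2$. The constants hidden in
$\lesssim$ depend only on $\mu$ and $\Lambda$.

Surface waves correspond to $\mu=1/2$. Consider indeed an energy density $W(\nabla U)$ on a
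half-space, in the framework of \cite[\S~2]{BC}. Let $X(z)$ be the gradient at depth $z$ of the linear
surface wave of frequency one, which decays exponentially together with its derivatives. The formula
for the kernel in \cite[\S~2.4]{BC}, after the change of unknown in \cite[\S~2.5]{BC}, says that
(H1)-(H2) hold with $\mu=1/2$ and, up to a real factor,
\begin{equation}\label{eq:depth}
\Lambda(\theta)=\int_0^{+\infty}\dif^3W(0)\big(X(\theta z),X((1-\theta)z),\overline{X(z)}\big)\,\dif z\,.
\end{equation}

A \emph{weak solution} on a time interval is a weakly continuous function $u$ with values in $L^2_0$,
whose Fourier coefficients satisfy \eqref{eq:amp} in the sense of distributions. Its \emph{momentum}
is $\|u(t)\|^2$. The definition makes sense since $|\widehat{\cP[u,u]}(k)|\lesssim|k|^\mu\|u\|^2$. We
call the kernel \emph{degenerate} if $\Lambda(0)=0$, and this case is easily disposed of.

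\begin{proposition}\label{prop:deg}
Under {\rm (H1)-(H2)}, if $\Lambda(0)=0$, then every $u_0\in L^2_0$ is the initial value of a weak
solution on $[0,+\infty)$ with $\|u(t)\|\le\|u_0\|$.
\end{proposition}

\begin{proof}
By symmetry, $\av{u_x\,\cP[u,u]}=0$ for trigonometric polynomials. The Galerkin approximations thus
conserve the momentum and are global. Each of their Fourier coefficients is uniformly Lipschitz in
time, so that a subsequence converges weakly in $L^2$ at all times. For fixed $k$, the assumption
$\Lambda(0)=0$ gives $p(-k,k-m,m)\to0$ as $|m|\to\infty$. Hence $u\mapsto\widehat{\cP[u,u]}(k)$ is
weakly continuous on bounded sets, and we can pass to the limit.
\end{proof}

If $\Lambda(0)\ne0$, we take $\Lambda(0)\hu(k)$, $k>0$, as the Fourier coefficients of a new real
unknown. This multiplies the momentum by a constant and divides $\Lambda$ by $\Lambda(0)$. We may
therefore assume that
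\begin{itemize}
\item[(H3)] $\Lambda(0)=\Lambda(1)=1$.
\end{itemize}
Let $\cE[u,v]$ be the bilinear Fourier multiplier, acting on functions of mean zero, with symbol
$q(k,\ell):=p(-k-\ell,k,\ell)/|k+\ell|^\mu$, completed by $q(k,-k):=1$. For $k\ge\ell>0$ we have
\begin{equation}\label{eq:q}
q(k,\ell)=\Big(\frac{k\ell}{(k+\ell)^2}\Big)^\mu\Lambda\Big(\frac{k}{k+\ell}\Big)\,,\qquad
q(k,-\ell)=\Big(\frac{\ell}{k}\Big)^\mu\,\overline{\Lambda\Big(\frac{\ell}{k}\Big)}\,,
\end{equation}
and the other values follow by symmetry and conjugation. We call $\cE[u]:=\cE[u,u]$ the \emph{flux}.
It satisfies
\begin{equation}\label{eq:Ebasic}
\av{\cE[u]}=\|u\|^2\,,\qquad \|\cE[u,v]\|_\cA\lesssim\|u\|_\cA\|v\|_\cA\,.
\end{equation}
The operator $A:=\partial_x|\partial_x|^\mu$ is skew-adjoint, of order $\alpha:=1+\mu$. We denote by
$L$ its inverse on functions of mean zero. Equation \eqref{eq:amp} now reads $u_t+A\cE[u]=0$, or
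equivalently
\begin{equation}\label{eq:ampL}
Lu_t+\cE[u]=\|u\|^2\,.
\end{equation}

\subsection{A one-sided estimate for the transfer of momentum}

For $0<\sigma\le\min(\mu,1)$ and $\tau\ge0$, we consider the weight
$$w(k):=(1+\tau|k|^\sigma)^{2/\sigma}\,.$$
It grows like $k^2$ at infinity if $\tau>0$, but it leaves the value $1$ very slowly. With a
trigonometric polynomial $u\in L^2_0$ we associate
\begin{equation}\label{eq:Phi}
\Phi:=\sum_k w(k)|\hu(k)|^2\,,\qquad f:=-A\,w(D)u\,,\qquad K:=\max_\T f\,,
\end{equation}
where $w(D)$ is the Fourier multiplier with symbol $w$. The function $f$ is a weighted \emph{strain},
which plays the role of $-u_x$ in the Burgers equation. Along \eqref{eq:amp}, the rate of change of
$\Phi$ is $-2\av{f\,\cE[u]}$. We wish to bound this rate by means of $K$, which gives no pointwise
control of the negative part of $f$. Harnack's inequality makes up for this.

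\begin{lemma}\label{lem:harnack}
Let $f\in L^2_0$ be continuous, with $f\le K$, and let $F(z):=\ee^{-z|\partial_x|}f$. For all $z>0$
and $\lambda\ge2$,
$$\|F(z)\|_3^3\le 6\lambda K\,\|F(z)\|^2+144\,\lambda^2\,\|F(\lambda z)\|_3^3\,.$$
\end{lemma}

\begin{proof}
Note that $K\geq 0$. Let $P_z(x)=z/(\pi(x^2+z^2))$ be the Poisson kernel on the line, and set
$$h:=K-F(z)=P_z*(K-f)\ge0\,,\qquad g:=K-F(\lambda z)=P_{(\lambda-1)z}*h\,.$$
Since $P_z\le\lambda P_{\lambda z}$ we have $h\le\lambda g$. Since
$|\partial_xP_{\lambda z}|\le P_{\lambda z}/(\lambda z)$ we have $g(y)\ge g(x)/3$ whenever
$|x-y|\le\lambda z$.

Where $g\le6K$, we use $|F(z)|\le\max(K,h)\le6\lambda K$. Where $g>6K$, we use
$|F(z)|^3\le KF(z)^2+h^3$. It thus remains to estimate the integral of $h^3$ over $\{g>6K\}$. Set
$G:=g^2\,{\bf 1}_{g>2K}$. If $g(x)>6K$, then $G(y)\ge g(x)^2/9$ for $|x-y|\le\lambda z$. At least half
of the mass of $P_{(\lambda-1)z}$ lies in $[-\lambda z,\lambda z]$, so that
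$g(x)^2\le18\,(P_{(\lambda-1)z}*G)(x)$. Therefore
$$\av{h^3\,{\bf 1}_{g>6K}}\le\lambda^2\av{h\,g^2\,{\bf 1}_{g>6K}}
\le18\lambda^2\av{h\,(P_{(\lambda-1)z}*G)}=18\lambda^2\av{g^3\,{\bf 1}_{g>2K}}\,.$$
We conclude by noting that $g\le2(g-K)=2|F(\lambda z)|$ where $g>2K$.
\end{proof}

What matters in Lemma~\ref{lem:harnack} is that the last term carries $\lambda^2$ rather than
$\lambda^3$. We combine it with the symmetrization that underlies the local theory in
\cite{Hunter06,BC}.

\begin{lemma}\label{lem:flux}
Under {\rm (H1)-(H2)-(H3)}, there is a constant $C_*$, independent of $\sigma$ and $\tau$, such that
for all trigonometric polynomials $u\in L^2_0$,
$$|\av{f\,\cE[u]}|\le C_*\,\sigma\,K\,\big(\Phi-\|u\|^2\big)\,.$$
\end{lemma}

\begin{proof}
We have $\av{f\,\cE[u]}=-\av{(w(D)u)_x\,\cP[u,u]}$. By (H1) we can symmetrize this sum over triples
of frequencies, which gives
\begin{equation}\label{eq:sym}
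\av{f\,\cE[u]}=-2\Imag\sum_{k,\ell>0}\Delta(k,\ell)\,p(-k-\ell,k,\ell)\,
\hu(k)\,\hu(\ell)\,\overline{\hu(k+\ell)}\,,
\end{equation}
$$\Delta(k,\ell):=(k+\ell)\,w(k+\ell)-k\,w(k)-\ell\,w(\ell)\,.$$
This vanishes if $\tau=0$, so we assume $\tau>0$. For $k>0$ we introduce the logarithmic slope
$$\vartheta(k):=\frac{k\,w'(k)}{w(k)}=\frac{2\tau k^\sigma}{1+\tau k^\sigma}\,.$$
Both $w$ and $\vartheta$ are increasing, and for $\lambda\ge1$,
\begin{equation}\label{eq:weights}
w(\lambda k)\le\lambda^2w(k)\,,\qquad \vartheta(\lambda k)\le\lambda^\mu\vartheta(k)\,,\qquad
\vartheta(k)\le2\tau k^\sigma\le\sigma\,(w(k)-1)\,.
\end{equation}
Moreover $k\vartheta'=\sigma\vartheta(1-\vartheta/2)$, so that
$|(k\partial_k)^nw|\le C_n\,\vartheta w$ for $n\ge1$, with $C_n$ independent of $\sigma$ and $\tau$.
For $j\in\Z$ we set
$$w_j:=w(2^j)\,,\quad\vartheta_j:=\vartheta(2^j)\,,\quad W_j:=\frac{\vartheta_j}{2^{2\alpha j}w_j^2}\,,
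\quad F_j:=F(2^{-j})\,,\quad b_j:=W_j^{1/3}\|F_j\|_3\,,$$
with $F$ as in Lemma~\ref{lem:harnack}. The sum $\sum_{j\in\Z} b_j^3$ is finite because $f$ is a
trigonometric polynomial of mean zero. We are going to prove that
\begin{equation}\label{eq:chain}
|\av{f\,\cE[u]}|\ \lesssim\ \sum_j b_j^3\ \lesssim\ K\sum_jW_j\|F_j\|^2\ \lesssim\
K\sum_{k\neq0}\vartheta(|k|)\,|\hu(k)|^2\,.
\end{equation}
The lemma then follows from the last inequality in \eqref{eq:weights}.

\emph{First inequality.} We use a dyadic decomposition in the manner of Coifman and Meyer \cite{CM}.
Take $\varphi\in C_c^\infty((1/2,2))$ with $\sum_{j\ge0}\varphi(k/2^j)=1$ for $k\ge1$, and insert
$\varphi(k/2^j)\varphi(\ell/2^m)$ in \eqref{eq:sym}. By symmetry it suffices to consider $m\le j$.
We write
$$\Delta(k,\ell)=k\ell\int_0^1w'(k+s\ell)\,\dif s
+\ell\int_\ell^{k+\ell}\vartheta(\xi)\,w(\xi)\,\frac{\dif\xi}{\xi}\,.$$
On the support of the cutoff, this shows that $\Delta$ is $O\big((1+j-m)\,2^m\vartheta_jw_j\big)$,
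and so are its derivatives of order at most three with respect to $k\partial_k$ and
$\ell\partial_\ell$. In the same sense, $p(-k-\ell,k,\ell)$ is $O(2^{m\mu})$ by (H2). Next we
substitute
$$\hu(k)=\frac{i\,\ee^{k/2^j}}{k^\alpha w(k)}\,\widehat{F_j}(k)\,,$$
and we express likewise $\hu(k+\ell)$ in terms of $F_j$, and $\hu(\ell)$ in terms of $F_m$. The block
of indices $(j,m)$ becomes
$$\sum_{k,\ell}Q_{jm}(k/2^j,\ell/2^m)\,\widehat{F_j}(k)\,\widehat{F_m}(\ell)\,
\overline{\widehat{F_j}(k+\ell)}\,,$$
where $Q_{jm}$ is supported in $[1/2,2]^2$ and
$$\|Q_{jm}\|_{C^3}\lesssim
\frac{(1+j-m)\,2^{m\alpha}\vartheta_jw_j}{2^{m\alpha}w_m\,(2^{j\alpha}w_j)^2}
=(1+j-m)\,\frac{w_j}{w_m}\,W_j\,.$$
The $L^1(\R^2)$ norm of the Fourier transform of $Q_{jm}$ obeys the same bound. By Fourier inversion,
the block is a superposition of terms $\av{F_j(\cdot+y)\,F_m(\cdot+y')\,F_j}$. H\"older's inequality
then bounds it by a multiple of
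$$(1+j-m)\,\frac{w_j}{w_m}\,W_j\,\|F_m\|_3\|F_j\|_3^2
=(1+j-m)\Big(\frac{w_j\,\vartheta_j}{w_m\vartheta_m}\,2^{-2\alpha(j-m)}\Big)^{1/3}b_m\,b_j^2\,.$$
By \eqref{eq:weights} this is at most $(1+j-m)\,2^{-\mu(j-m)/3}\,(b_m^3+b_j^3)$, which we can sum over
$m\le j$.

\emph{Second inequality.} We apply Lemma~\ref{lem:harnack} with $z=2^{-j}$ and $\lambda=2^n$. By
\eqref{eq:weights} we have $W_j\le\lambda^{\mu-2\alpha}\,W_{j-n}=\lambda^{-2-\mu}\,W_{j-n}$, hence
$$\sum_jb_j^3\le6\lambda K\sum_jW_j\|F_j\|^2+144\,\lambda^{-\mu}\sum_jb_j^3\,.$$
Since $\mu>0$, the last term is absorbed for a suitable $n$ depending only on $\mu$.

\emph{Third inequality.} By Parseval's identity, it suffices to check that for $k>0$,
$$\sum_jW_j\,k^{2\alpha}w(k)^2\,\ee^{-2k/2^j}\lesssim\vartheta(k)\,.$$
This holds because, by \eqref{eq:weights}, $W_j\,k^{2\alpha}w(k)^2/\vartheta(k)$ is at most
$(k/2^j)^{2+\mu}$ if $2^j\ge k$, and at most $(k/2^j)^{2\alpha+4}$ if $2^j<k$.
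\end{proof}

From now on, $\sigma$ is fixed in such a way that $C_*\sigma\le1/4$.

\subsection{Construction of subsolutions}

Let $e$ be a continuous function on an interval $(t_0,+\infty)$. A \emph{strict subsolution}
associated with $e$ is a real valued function $u\in C((t_0,+\infty);\cA)$, of mean zero in $x$, such
that
$$\cR[u]:=e(t)-\cE[u]-Lu_t\ \ge\ r(t)$$
in the sense of distributions, for some continuous function $r>0$. In view of \eqref{eq:ampL}, the
equality $\cR[u]=0$ would mean that $u$ is a weak solution of momentum $e$.

Given $u_0\in L^2_0$, we set $M_0:=\|u_0\|^2$ and consider functions $e$ of the following kind.
\begin{itemize}
\item[(E)] The function $e$ is continuous on $[0,+\infty)$ and positive on $(0,+\infty)$. It satisfies
$e\ge e(0)=M_0$, and it is not constant on any interval $[0,\delta]$, $\delta>0$.
\end{itemize}

\begin{proposition}\label{prop:sub}
Under {\rm (H1)-(H2)-(H3)} and {\rm (E)}, there is a strict subsolution $u$ on $(0,+\infty)$
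associated with $e$ such that $u(t)\rightharpoonup u_0$ in $L^2$ as $t\to0$.
\end{proposition}

\begin{proof}
We let the weight depend on time, as is customary in the study of parabolic smoothing
\cite{FoiasTemam}, by setting
$$\tau(t):=\frac{\sigma}{8\sqrt{M_0+1}}\int_0^t(e(s)-M_0)\,\dif s\,.$$
By (E), $\tau$ is nondecreasing and $\tau(t)>0$ for $t>0$.

Let $\Pi_N$ be the projection on the frequencies $|k|\le N$, and let $f_+:=\max(f,0)$. By Dini's
theorem on the unit sphere of $\Pi_NL^2_0$, there is $n=n(N)\ge2$ such that
$\|f_+\|_n\ge\frac12\max f$ for all $f\in\Pi_NL^2_0$. With the notation \eqref{eq:Phi}, we solve in
$\Pi_NL^2_0$ the differential equation
\begin{equation}\label{eq:ode}
u_t+\Pi_NA\,(\cE[u]+\rho)=0\,,\qquad
\rho:=\tfrac12\,(e-\|u\|^2)_+\,\frac{f_+^n}{\av{f_+^n}}\,,\qquad u(0)=\Pi_Nu_0\,.
\end{equation}
The vector field is locally bounded. Away from $u=0$, it is continuous and locally Lipschitz in $u$.
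If the solution ever vanishes, we continue it by $u=0$ and $\rho=e/2$.

We claim that $\Phi\le M_0$. This is true at $t=0$, where $w=1$. As long as $u\ne0$, we have
$$\frac{\dif\Phi}{\dif t}=-2\av{f\rho}-2\av{f\,\cE[u]}+\tau'\,\partial_\tau\Phi\,.$$
Since $\av{f_+^{n+1}}/\av{f_+^n}\ge\|f_+\|_n\ge K/2$, the first term is at most
$-\frac12K(e-\|u\|^2)$. By Lemma~\ref{lem:flux}, the second one is at most $\frac12K(\Phi-\|u\|^2)$.
For the third one we observe that $|\widehat f(k)|\le\av{K-f}=K$ for $k\ne0$, and that
$\sigma-\alpha\le-1$, whence
$$\partial_\tau\Phi\le\frac2\sigma\sum_{k\ne0}|k|^{\sigma-\alpha}\,|\widehat f(k)|\,|\hu(k)|
\le\frac4\sigma\,K\,\|u\|\,.$$
As long as $\Phi\le M_0+1$, we thus obtain
$$\frac{\dif\Phi}{\dif t}\le\frac K2\,(\Phi-e)+\frac K2\,(e-M_0)=\frac K2\,(\Phi-M_0)\,.$$
The claim follows from Gronwall's lemma. Therefore \eqref{eq:ode} has a global solution $u^N$, and
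\begin{equation}\label{eq:bounds}
(1+\tau(t))^{2/\sigma}\,\|u^N(t)\|^2\le M_0\,,\qquad \tau(t)^{2/\sigma}\,\|u^N_x(t)\|^2\le M_0\,.
\end{equation}

We also have $|\partial_t\widehat{u^N}(k)|\lesssim|k|^\alpha e(t)$. Along a subsequence, each Fourier
coefficient converges locally uniformly on $[0,+\infty)$. The limit $u$ is weakly continuous in $L^2$,
with $u(0)=u_0$. Since $H^1$ is compactly embedded in $\cA$, \eqref{eq:bounds} shows that the
convergence holds in $\cA$, locally uniformly on $(0,+\infty)$.

Finally, \eqref{eq:ode} can be written as
$$e-\Pi_N\cE[u^N]-Lu^N_t=\tfrac12\,(e-\|u^N\|^2)+\Pi_N\rho\,.$$
We test this against a nonnegative function that is a trigonometric polynomial in $x$, on which
$\Pi_N$ acts trivially for large $N$. Using $\rho\ge0$, \eqref{eq:Ebasic} and \eqref{eq:bounds}, we
find in the limit
$$\cR[u]\ge r(t):=\tfrac12\big(e(t)-(1+\tau(t))^{-2/\sigma}M_0\big)>0\,.$$
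General nonnegative test functions are reached by Fej\'er summation.
\end{proof}

\subsection{Global existence theory}

It remains to replace the defect $\cR[u]$ by oscillations. An oscillation generates a second harmonic
that is as large as its mean effect. This does no harm, because all we have to preserve is the sign of
the defect.

\begin{proposition}\label{prop:ci}
Assume {\rm (H1)-(H2)-(H3)}. Let $e$ be continuous on $[t_0,+\infty)$, and let $u$ be an associated
strict subsolution such that $u(t)\rightharpoonup u_*$ in $L^2$ as $t\to t_0$. Then there are
infinitely many weak solutions $v$ on $[t_0,+\infty)$ such that $v(t_0)=u_*$,
$v\in C((t_0,+\infty);L^2)$, and $\|v(t)\|^2=e(t)$ for all $t>t_0$.
\end{proposition}

\begin{proof}
We take $t_0=0$. Let us say that a function is \emph{regular} if it is smooth and is, locally in $t$,
a trigonometric polynomial in $x$ of bounded degree. By Proposition~\ref{prop:smooth} we may assume
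that $u$ is regular and that $\cR[u]>0$ pointwise. Fix $\delta>0$ and
$\kappa:=1/(2+2|\Lambda(1/2)|)$. Starting from $v_1:=u$, we construct regular functions $v_n$ with
$R_n:=\cR[v_n]>0$. Note that $\av{R_n}=e-\|v_n\|^2$.

Given $v_n$, we choose a real valued regular function $a$, compactly supported in $t>0$, such that
$$a^2\le\kappa R_n\ \text{ everywhere}\,,\qquad a^2\ge\tfrac12\kappa R_n\ \text{ for }t\in[1/n,n]\,.$$
It is obtained by approximating $(3\kappa R_n/4)^{1/2}$ uniformly on a compact set and cutting off in
time. We set
$$\zeta_n:=\sqrt2\,a\cos(Nx)\,,\qquad v_{n+1}:=v_n+\zeta_n\,.$$
Only finitely many frequencies are involved. By \eqref{eq:q} and (H3) we have, uniformly as
$N\to\infty$,
$$\cE[\zeta_n]=a^2\big(1+4^{-\mu}\Real(\Lambda(1/2)\,\ee^{2iNx})\big)+o(1)\,,$$
$$\cE[v_n,\zeta_n]=O(N^{-\mu})\,,\qquad L\partial_t\zeta_n=O(N^{-\alpha})\,.$$
Thus $R_{n+1}\ge R_n/2-o(1)$ on a compact time interval, outside which $R_{n+1}=R_n$. We fix $N$ so
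large that $R_{n+1}>0$, that $\|\zeta_n(t)\|_{H^{-1}}\le2^{-n}\delta\min(t,1)$, and that $\zeta_n$ is
orthogonal to the constants and to $v_n$, with $\|\zeta_n\|^2=\av{a^2}$. Then
$$\|\zeta_n\|^2\le\av{R_n}\,,\qquad\text{and}\qquad
\av{R_{n+1}}=\av{R_n}-\av{a^2}\le(1-\kappa/2)\,\av{R_n}\ \text{ on }[1/n,n]\,.$$

It follows that $\|R_n\|_1$ and $\|\zeta_n\|$ tend to zero geometrically, locally uniformly in $t>0$.
Hence $v_n$ converges to some $v\in C((0,+\infty);L^2_0)$ with $\|v\|^2=e$. We can pass to the limit in
each Fourier coefficient of $\partial_tv_n+A(\cE[v_n]+R_n)=0$, so that $v$ solves \eqref{eq:amp}.
Furthermore $\|v(t)-u(t)\|_{H^{-1}}\le\delta\min(t,1)$, which gives $v(t)\rightharpoonup u_*$ as
$t\to0$. Since $\|u(t)\|^2<e(t)$, we have $v(t)\ne u(t)$ for all $t>0$. Letting $\delta$ go to zero
therefore produces infinitely many distinct solutions.
\end{proof}

\begin{theorem}\label{thm:main}
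Assume {\rm (H1)-(H2)} and $\Lambda(0)\ne0$. For every $u_0\in L^2_0$ and every function $e$ satisfying
{\rm (E)}, the amplitude equation \eqref{eq:amp} has infinitely many weak solutions
$u\in C([0,+\infty);L^2_0)$ such that
$$u(0)=u_0\,,\qquad\|u(t)\|^2=e(t)\quad\text{for all }t\ge0\,.$$
\end{theorem}

\begin{proof}
We reduce to (H3) and apply Propositions~\ref{prop:sub} and \ref{prop:ci}. The solutions are strongly
continuous at $t=0$ because they are weakly continuous and $e(t)\to\|u_0\|^2$.
\end{proof}

\begin{corollary}\label{cor:all}
Let $p$ be any kernel satisfying {\rm (H1)-(H2)}.
\begin{enumerate}
\item For all $u_0\in L^2_0$ and $\eps>0$, there is a global weak solution with $u(0)=u_0$, whose
momentum is at most $\|u_0\|^2+\eps$ for $t<\eps$ and at most $\|u_0\|^2$ for $t\ge\eps$.
\item Every smooth solution on an interval $[0,T)$ extends to a global weak solution.
\item If $\Lambda(0)\ne0$, the initial values of global weak solutions of constant momentum are dense
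in $L^2_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume $u_0\neq0$. The first point follows from Proposition~\ref{prop:deg} if $\Lambda(0)=0$.
Otherwise we apply Theorem~\ref{thm:main} with $M_0<e\le M_0+\eps$ on $(0,\eps)$ and $e=M_0$
afterwards, and obtain a solution $u^\eps$. Its Fourier coefficients are Lipschitz in time, uniformly
in $\eps\le1$. Thus $u^\eps(\eps)\to u_0$ weakly as $\eps\to0$, and strongly since the norms are equal.
This proves the third point. For the second one, a smooth solution has constant momentum, so it has a
weak limit as $t\to T$. We restart from this limit.
\end{proof}

\begin{remark}
The last condition in (E) cannot be removed from Proposition~\ref{prop:sub}. Indeed, if $u_0$ is smooth
and $e=M_0$ near $t=0$, then by Proposition~\ref{prop:ws} every weak solution of momentum $e$ agrees
for a short time with the smooth solution of \cite{Hunter06}. By contrast, a strict subsolution gives
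rise to solutions that differ at any prescribed positive time.
\end{remark}

\section{Conservative solutions and physical examples}\label{s:cons}

\subsection{Nonnegative fluxes}

We now remove the initial excess of momentum, under the following additional assumption.
\begin{itemize}
\item[(H4)] For all trigonometric polynomials $u\in L^2_0$, we have $\cE[u]\ge0$ pointwise.
\end{itemize}
By the Cauchy--Schwarz inequality and \eqref{eq:Ebasic}, (H4) implies
$\|\cE[u,v]\|_1\le\|u\|\,\|v\|$. The flux is then a continuous and convex map from $L^2_0$ to $L^1$.

\begin{theorem}\label{thm:cons}
Under {\rm (H1)-(H2)-(H3)-(H4)}, every $u_0\in L^2_0$ is the initial value of a global weak solution
such that $\|u(t)\|=\|u_0\|$ for all $t\ge0$, except possibly at one time, where
$\|u(t)\|<\|u_0\|$. If $u_0\in H^s$ with $s>\mu+3/2$, this solution coincides with the $H^s$ solution
as long as the latter exists.
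\end{theorem}

\begin{proof}
The last statement follows from the first one and Proposition~\ref{prop:ws}. We may assume
$M_0=\|u_0\|^2>0$. Let $\cS$ be the set of weakly continuous functions $u:[0,+\infty)\to L^2_0$ such
that $u(0)=u_0$ and
$$Lu_t+\cE[u]\le M_0$$
in the sense of distributions. It is not empty. Indeed, the solutions given by Theorem~\ref{thm:main}
with $e\le M_0+1/n$ have a subsequence that converges weakly at all times, and
$u\mapsto\iint\phi\,\cE[u]$ is weakly lower semicontinuous for test functions $\phi\ge0$. By taking
mean values we see that $\|u(t)\|^2\le M_0$ for $u\in\cS$. We define
$$t_0:=\inf\{t\ge0\,;\ \|u(t)\|^2<M_0\ \text{for some }u\in\cS\}\,.$$
For $u\in\cS$ and $t<t_0$, the nonnegative distribution $M_0-\cE[u]-Lu_t$ has mean zero in $x$, so it
vanishes. Every element of $\cS$ is thus a weak solution of momentum $M_0$ on $[0,t_0)$, and we are
done if $t_0=+\infty$.

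Otherwise, we pick $u^j\in\cS$ and $t_j\to t_0$, $j\geq1$, with $\|u^j(t_j)\|^2=M_0-2\eta_j<M_0$. We
restart at $t_j$ and discard the defect, a device that is familiar from the selection of dissipative
solutions in fluid mechanics \cite{BFH}. More precisely, for $t\ge t_j$ we replace $u^j$ by a solution
from Theorem~\ref{thm:main} that starts at $u^j(t_j)$ and has momentum at most $M_0-\eta_j$. The new
function $u^j$ is weakly continuous, so that it satisfies
$Lu^j_t+\cE[u^j]\le M_0-\eta_j{\bf 1}_{t>t_j}$. By convexity, $\underline u:=\sum_{j\ge1}2^{-j}u^j$
belongs to $\cS$, and
\begin{equation}\label{eq:spare}
L\underline u_t+\cE[\underline u]\le M_0-\eta(t)\,,\qquad
\eta(t):=\sum_{j\ge1}2^{-j}\eta_j{\bf 1}_{t>t_j}\,.
\end{equation}
The function $\eta$ is nondecreasing, and positive for $t>t_0$. We choose a continuous $r$ with
$0<2r\le\eta$ on $(t_0,+\infty)$, and we set
$$v(t):=\ee^{h(t)\partial_x^2}\,\underline u(t)\,,\qquad h(t):=\Big(c\int_{t_0}^tr\Big)^4\,,$$
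where $c>0$. Then $v\in C((t_0,+\infty);\cA)$ and $v(t)\rightharpoonup\underline u(t_0)$ as
$t\to t_0$. The flux commutes with translations, so Jensen's inequality gives
$\cE[v]\le\ee^{h\partial_x^2}\cE[\underline u]$. Testing \eqref{eq:spare} against
$\ee^{h(t)\partial_x^2}\phi$ with $\phi\ge0$, we get
$$Lv_t+\cE[v]\le M_0-2r+h'\,Lv_{xx}\,.$$
Now $|Lv_{xx}|\le(\sum_k k^2\ee^{-2hk^2})^{1/2}M_0^{1/2}\lesssim h^{-3/4}M_0^{1/2}$ and
$h'h^{-3/4}=4cr$. For $c$ small enough, $v$ is therefore a strict subsolution associated with
$e\equiv M_0$. We glue the restriction of $\underline u$ to $[0,t_0]$ to a solution given by
Proposition~\ref{prop:ci}.
\end{proof}

\subsection{A criterion for surface waves}

The flux at a point is a scale invariant quadratic form. Its sign can be read from a Mellin transform,
as was done for another nonlocal equation by C\'ordoba, C\'ordoba and Fontelos \cite{CCF}.

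\begin{lemma}\label{lem:mellin}
Assumption {\rm (H4)} holds if $\mu=1/2$ and
$$\Lambda(\theta)=1+\sum_{n\ge1}c_n\,\theta^n(1-\theta)^n\,,\qquad c_n\in\R\,,\quad-1\le c_1\le0\,,
\quad\sum_{n\ge2}|c_n|\le0.3\,.$$
\end{lemma}

\begin{proof}
Fix $x$ and set $a_k:=\hu(k)\ee^{ikx}$. By \eqref{eq:q},
$$\cE[u](x)=2\sum_{k,\ell>0}\kappa_1(\log(k/\ell))\,a_k\overline{a_\ell}
+2\Real\sum_{k,\ell>0}\kappa_2(\log(k/\ell))\,a_ka_\ell\,,$$
with the even functions
$$\kappa_1(s):=\ee^{-|s|/2}\Lambda(\ee^{-|s|})\,,\qquad
\kappa_2(s):=\frac{\Lambda(1/(1+\ee^{s}))}{2\cosh(s/2)}\,.$$
Let $\widetilde\kappa_j(\lambda):=\int_\R\kappa_j(s)\,\ee^{-i\lambda s}\dif s$ and
$Z(\lambda):=\sum_{k>0}k^{i\lambda}a_k$. Then
$$\pi\,\cE[u](x)=\int_\R\Big(\widetilde\kappa_1(\lambda)\,|Z(\lambda)|^2
+\widetilde\kappa_2(\lambda)\Real\big(Z(\lambda)Z(-\lambda)\big)\Big)\dif\lambda\,,$$
and it suffices to prove that $\widetilde\kappa_1\ge|\widetilde\kappa_2|$. By Euler's Beta integral,
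the contributions of $\theta^n(1-\theta)^n$ to $\widetilde\kappa_1$ and $\widetilde\kappa_2$ are
respectively $2\Real B_n$ and $S_n$, where
$$B_n=\frac{n!}{\prod_{j=n}^{2n}(j+\frac12+i\lambda)}\,,\qquad
S_n=\frac{|\Gamma(n+\frac12+i\lambda)|^2}{(2n)!}
=\frac{S_n(0)}{\prod_{j\ge n}\big(1+\lambda^2/(j+\frac12)^2\big)}\,.$$
We set $\xi:=\lambda^2+1/4$.

Let first $n\ge2$. The sequences $|B_n|$ and $(n+\frac12)S_n(0)$ are decreasing, and
$S_2(0)=3\pi/128$. The infinite product is at least $1+\lambda^2/(n+\frac12)$. Hence
$$2\xi|B_n|\le\frac{4\xi}{\sqrt{(\xi+6)(\xi+12)(\xi+20)}}\le\frac{4\xi}{(\xi+11)^{3/2}}\le0.465\,,
\qquad\xi S_n\le\frac{3\pi}{128}\min\Big(\xi,\frac52\Big)\,.$$
It follows that the terms $n\ge2$ altogether lower
$\xi(\widetilde\kappa_1-|\widetilde\kappa_2|)$ by at most $0.2$, and by at most $0.03$ if $\xi\le1/2$.

The terms $n=0,1$ alone give
$$Y:=1+c_1\,g-\Big|1+\frac{c_1\xi}{2}\Big|\,h\,,\qquad
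g:=\frac{2\xi(4-\xi)}{(\xi+2)(\xi+6)}\,,\quad h:=\xi S_0=\frac{\pi\xi}{\cosh\pi\lambda}\,.$$
We claim that $Y\ge0.09$ for $\xi\le1/2$ and $Y\ge0.2$ for $\xi\ge1/2$, which will complete the
proof. Since $Y$ is concave in $c_1$, we only have to consider $c_1=0$ and $c_1=-1$. By the product
formula, $h$ is a decreasing function of $\xi\geq1/4$ that starts from $\pi/4$. This settles the case
$c_1=0$. Let $c_1=-1$, and note that $g\le0.3$ for all $\xi$. If $\xi\le1/2$, then $g\le0.22$ and
$|1-\xi/2|\,h\le7\pi/32<0.69$. If $1/2\le\xi\le2$, then
$|1-\xi/2|\,h\le3\pi/(8\cosh(\pi/2))<0.47$. If $\xi\ge2$, then $|1-\xi/2|\,h\le\xi h/2\le\pi/8$,
because $\cosh\pi\lambda\ge4\xi^2$ by Taylor expansion.
\end{proof}

\subsection{Interfaces and Rayleigh waves}

A constant profile gives the equation of Hamilton, Il'insky and Zabolotskaya \cite{HIZ}, which governs
current-vortex sheets and plasma-vacuum interfaces \cite{AliHunter,PierreCoulombel,Secchi}. The kernel
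found in \cite[\S~3]{BC} for reversible phase boundaries also has a constant profile, the unknown there
being $|\partial_x|^{1/2}u$. Lemma~\ref{lem:mellin} applies to these cases with $c_n=0$.

As an example of a nonconstant profile, we take a Saint Venant--Kirchhoff solid with equal Lam\'e
coefficients, in plane strain. Its energy is proportional to
$\frac12({\rm tr}\,G)^2+{\rm tr}\,(G^2)$, where $2G=\nabla U+\nabla U^T+\nabla U^T\nabla U$. The cubic
part is $\frac12g_0\,(g_0^2+g_1^2+2g_2^2+2g_3^2)$, with
$$g_0:=U_{1,x}+U_{2,z}\,,\quad g_1:=U_{2,x}-U_{1,z}\,,\quad g_2:=U_{1,x}-U_{2,z}\,,\quad
g_3:=U_{1,z}+U_{2,x}\,.$$
The decay rates $\beta,\gamma>0$ of the Rayleigh wave are given by $\gamma^2=2/\sqrt3-1$ and
$\beta\gamma=1/3$. With $P:=\ee^{-\beta|k|z}$ and $Q:=\ee^{-\gamma|k|z}$, the wave of frequency $k$ is
$$U=\ee^{ikx}\big(i\sgn(k)\,(P-\sqrt{\beta\gamma}\,Q)\,,\ -\beta P+\sqrt{\beta/\gamma}\,Q\big)\,.$$
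Omitting the factor $\ee^{ikx}$, we find
$$g_0=-|k|(1-\beta^2)P\,,\qquad g_1=ik\sqrt{\beta/\gamma}\,(1-\gamma^2)Q\,,$$
$$g_2=-|k|\big((1+\beta^2)P-(1+\gamma^2)Q\big)\,,\qquad g_3=-2ik\beta\,(P-Q)\,.$$
The integrand in \eqref{eq:depth} is therefore proportional to the sum, over the cyclic permutations
$(k_1,k_2,k_3)$ of $(\theta,1-\theta,-1)$, of
$$P_1\big(a_\pm P_2P_3+b_\pm(P_2Q_3+Q_2P_3)+d_\pm Q_2Q_3\big)\,,$$
where $\pm$ is the sign of $-k_2k_3$ and
$$a_\pm:=(1-\beta^2)^2+2(1+\beta^2)^2\pm8\beta^2\,,\qquad
b_\pm:=-2(1+\beta^2)(1+\gamma^2)\mp8\beta^2\,,$$
$$d_\pm:=2(1+\gamma^2)^2\pm\big(8\beta^2+(\beta/\gamma)(1-\gamma^2)^2\big)\,.$$
After integration in $z$, we see that $\Lambda$ is proportional to
$$A_0+\frac{A_1}{1+\eps_1\theta(1-\theta)}-\frac{A_2}{1+\eps_2\theta(1-\theta)}\,,$$
with the following coefficients, rounded to the last digit shown:
\begin{align*}
A_0&=\frac{2a_++a_-}{2\beta}+\frac{2b_++d_-}{\beta+\gamma}\approx-5.399\,,\\
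A_1&=d_+\Big(\frac1{2\gamma}+\frac1{\beta+\gamma}\Big)\approx20.672\,,&
\eps_1&=\frac{(\beta-\gamma)^2}{2\gamma(\beta+\gamma)}\approx0.2113\,,\\
A_2&=-(b_++b_-)\Big(\frac1{2\beta}+\frac1{\beta+\gamma}\Big)\approx11.078\,,&
\eps_2&=\frac{(\beta-\gamma)^2}{2\beta(\beta+\gamma)}\approx0.0981\,.
\end{align*}
The kernel is thus nondegenerate. After normalization we have
$$c_n=(-1)^n\,\frac{A_1\eps_1^n-A_2\eps_2^n}{A_0+A_1-A_2}\,,\qquad-0.79<c_1<-0.77\,,\qquad
\sum_{n\ge2}|c_n|<0.26\,,$$
so that Lemma~\ref{lem:mellin} applies. We can now collect what has been proved about the physical
models.

\begin{theorem}
The amplitude equation for periodic surface waves associated with any energy $W(\nabla U)$ in the
framework of \cite[\S~2]{BC} has global weak solutions for all data of finite momentum, with the
properties listed in Corollary~\ref{cor:all}. For the Hamilton--Il'insky--Zabolotskaya equation, for
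reversible phase boundaries, and for Rayleigh waves in a Saint Venant--Kirchhoff solid with equal
Lam\'e coefficients, all such data launch a global weak solution whose momentum equals its initial
value at all times but at most one.
\end{theorem}

\section*{Appendix}

\setcounter{proposition}{0}
\renewcommand{\theproposition}{A.\arabic{proposition}}

\begin{proposition}\label{prop:smooth}
Let $u$ be a strict subsolution on $(0,+\infty)$. There is a smooth function $v$ of mean zero, which is
locally in $t$ a trigonometric polynomial of bounded degree, such that $\cR[v]>0$ pointwise and
$\|v(t)-u(t)\|_\cA\le t$.
\end{proposition}

\begin{proof}
By assumption $Lu_t\le g:=e-r-\cE[u]$, and $g$ is continuous. Let $(\chi_n)$ be a smooth, locally
finite partition of unity on $(0,+\infty)$ with compact supports. Let $J_n$ be the convolution with
the product of a Fej\'er kernel in $x$ and a nonnegative mollifier in $t$. We set
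$v:=\sum_n\chi_nJ_nu$. Since $J_n$ preserves inequalities and $\sum_n\chi_n'=0$, we have
$$\cR[v]\ge r+\cE[u]-\cE[v]-\sum_n\chi_n\,(J_ng-g)-\sum_n\chi_n'\,L(J_nu-u)\,.$$
On the support of $\chi_n$, both $\|J_nu-u\|_\cA$ and $|J_ng-g|$ can be made as small as we wish, by
choosing $J_n$ close enough to the identity. Since $L$ is bounded on $\cA$, the conclusion follows from
\eqref{eq:Ebasic}.
\end{proof}

The next statement is an instance of the relative energy method of Dafermos \cite{Dafermos}.

\begin{proposition}\label{prop:ws}
Assume {\rm (H1)-(H2)}. Let $v\in C([0,T];H^s)$, $s>\mu+3/2$, be a solution of \eqref{eq:amp}, and let
$u$ be a weak solution with $u(0)=v(0)$ and $\|u(t)\|\le\|u(0)\|$ on $[0,T]$. Then $u=v$ on $[0,T]$.
\end{proposition}

\begin{proof}
The trilinear form $\cT(f,g,h):=\av{\cP[f,g]\,h}$ is symmetric, and the bound on $p$ gives
$$|\cT(f,g,v_x)|\lesssim\|f\|\,\|g\|\,\|Av\|_\cA\,,$$
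where $\|Av\|_\cA$ is bounded on $[0,T]$. By symmetry $\cT(v,v,v_x)=0$, so that $\|v\|$ is constant.
We differentiate $\av{u\,\Pi_Nv}$ in time and let $N$ go to infinity. Since $v_t=-2\cP[v,v_x]$, this
yields
$$\frac{\dif}{\dif t}\av{uv}=\cT(u,u,v_x)-2\,\cT(u,v,v_x)=\cT(u-v,u-v,v_x)\,.$$
Therefore
$$\|u(t)-v(t)\|^2\le2\|v(0)\|^2-2\av{u(t)v(t)}\lesssim\int_0^t\|Av\|_\cA\,\|u-v\|^2\,,$$
and Gronwall's lemma gives $u=v$.
\end{proof}

\end{document}
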